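\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\W}{W_0^{1,p}}
\newcommand{\intO}{\int_\Omega}
\newcommand{\I}{I_\lambda^\mu}

\title{A short proof of multiplicity for subhomogeneous indefinite\\
$p$-Laplace equations beyond the critical parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for $-\Delta_p u=\lambda|u|^{p-2}u+a(x)|u|^{q-2}u$, where $1<q<p$ and $a$ changes sign. Let $\varphi$ be the first eigenfunction of the $p$-Laplacian. Bobkov and Tanaka found two nonnegative solutions beyond the threshold $\lambda^*$ of the Nehari manifold method when $\intO a\varphi^q\,dx<0$, and also when $p>2q$ and this integral is zero or slightly positive. In the last case they found three solutions just before $\lambda^*$. We give a short proof of these theorems in full. The known proofs for $p>2q$ rest on the improved Poincar\'e inequality of Fleckinger-Pell\'e and Tak\'a\v{c}, and hence on the spectral theory of the degenerate linearized operator. We replace this theory by a convexity inequality and one sign-changing test function in the equation for $\varphi$. All cases then follow by minimization over one explicit set, without the Nehari manifold.
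\end{abstract}

\section{Introduction}

This note concerns the boundary value problem
\begin{equation}\label{eq:P}\tag{$P_\lambda^\mu$}
\left\{
\begin{aligned}
-\Delta_p u&=\lambda|u|^{p-2}u+a_\mu(x)|u|^{q-2}u &&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
where $1<q<p$, $\lambda\in\mathbb R$, and $\Omega\subset\mathbb R^N$ is a bounded domain, of class $C^2$ if $N\ge2$. The weight is $a_\mu=a+\mu b$, where $a\in C(\overline\Omega)$ changes sign, $b\in C(\overline\Omega)\setminus\{0\}$ is nonnegative, and $\mu\ge0$. We put $\Omega_\mu^+=\{x\in\Omega: a_\mu(x)>0\}$. Since $q<p$, a nonnegative solution may vanish on an open set, so its positivity in $\Omega_\mu^+$ is part of the question.

We equip $\W=\W(\Omega)$ with the norm $\|u\|=\|\nabla u\|_p$, write $u_\pm=\max\{\pm u,0\}$, and set
\[
E_\lambda(u)=\|u\|^p-\lambda\|u_+\|_p^p,\qquad
G_\mu(u)=\intO a_\mu u_+^q\,dx,\qquad
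\I=\frac1pE_\lambda-\frac1qG_\mu .
\]
The functional $\I$, denoted by $\widetilde I_\lambda^\mu$ in \cite{BT}, is of class $C^1$ and sequentially weakly lower semicontinuous. Testing with $u_-$ shows that its critical points are exactly the nonnegative weak solutions of \eqref{eq:P}. A \emph{least $\I$-energy solution} is one which minimizes $\I$ among the nonzero critical points. Let $\lambda_1$ and $\varphi>0$ be the first eigenvalue and eigenfunction of the Dirichlet $p$-Laplacian, and let
\[
\lambda^*=\inf\left\{\frac{\|u\|^p}{\|u\|_p^p}:\ u\in\W\setminus\{0\},\ \intO a|u|^q\,dx\ge0\right\}\ \ge\ \lambda_1 .
\]
If $\intO a\varphi^q\,dx\ge0$, then $\varphi$ is admissible here and $\lambda^*=\lambda_1$.

\subsection{Statements of main results}

For $\lambda>\lambda^*$, the energy is unbounded from below on the Nehari manifold. The following two theorems of Bobkov and Tanaka \cite[Theorems 1.15 and 1.18]{BT} show that solutions persist nevertheless.

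\begin{theorem}\label{thm:1}
Let $\mu=0$, and suppose that either
\begin{enumerate}[label={\rm(\Roman*)}]
\item\label{I} $\intO a\varphi^q\,dx<0$, or
\item\label{II} $\intO a\varphi^q\,dx=0$, $p>2q$, and, if $N\ge2$, $\partial\Omega$ is connected.
\end{enumerate}
Then there are numbers $\lambda^*<\Lambda^*\le\Lambda<+\infty$ with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{r1} For $\lambda\in(\lambda^*,\Lambda)$, \eqref{eq:P} has a nonnegative solution $u_\lambda$ which is positive in $\Omega_\mu^+$, and a least $\I$-energy solution $w_\lambda$ which is positive in a connected component of $\Omega_\mu^+$. They satisfy $\I(w_\lambda)\le\I(u_\lambda)<0$.
\item\label{r2} For $\lambda\in(\lambda^*,\Lambda^*)$, $u_\lambda$ is a local minimizer of $\I$. Moreover, $\I$ has a mountain pass critical point $v_\lambda$ which is positive in a connected component of $\Omega_\mu^+$, and $\I(u_\lambda)<\I(v_\lambda)<0$.
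\item\label{r3} For $\lambda>\Lambda$, no nonnegative solution of \eqref{eq:P} is positive in the whole of $\Omega_\mu^+$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:2}
Under {\rm\ref{II}}, there is $\widehat\mu>0$ such that the conclusions of Theorem \ref{thm:1} hold for every $\mu\in[0,\widehat\mu)$, with $\Lambda=\Lambda(\mu)$ and with $\Lambda^*$ independent of $\mu$. Furthermore, for each $\mu\in(0,\widehat\mu)$ there is $\epsilon>0$ such that, for $\lambda\in(\lambda_1-\epsilon,\lambda_1)$, \eqref{eq:P} has three distinct nonnegative solutions of negative energy. Two of them, a global and a local minimizer of $\I$, are positive in $\Omega_\mu^+$. The third is a mountain pass critical point and is positive in a connected component of $\Omega_\mu^+$.
\end{theorem}

\subsection{Earlier proofs and the present one}

Continuation beyond a threshold like $\lambda^*$ was carried out by Il'yasov and Silva \cite{IS} for $q>p$, and by Ramos Quoirin and Silva \cite{QS} in an abstract setting related to \ref{I}. The proof in \cite{BT} shows that the least level on the Nehari manifold is attained at $\lambda^*$, that its minimizers form a compact set, and that this set is surrounded by an energy barrier. For the resonant case \ref{II}, Bobkov \cite{B} recently gave a shorter abstract scheme, in which the barrier is a large sphere and the mountain pass level is made negative by shrinking a path towards the origin. We use both devices. That scheme takes as hypotheses a connectedness property of $\{G_\mu>0\}$ and a bound of the form
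\begin{equation}\label{eq:alpha}
G_0(w)\le C\,E_{\lambda^*}(w)^\alpha\quad\text{for }\|w\|=1,\qquad\text{with }\alpha>q/p .
\end{equation}

This bound is the main difficulty. In \cite{BT} and \cite{B} it is derived, with $\alpha=1/2$, from the improved Poincar\'e inequality of \cite{FT}; see also \cite{BK}. The proof of that inequality requires a second order expansion of the energy, a Sobolev space with the degenerate weight $|\nabla\varphi|^{p-2}$, a compact embedding of this space, and the simplicity of the first eigenvalue of the linearized operator \cite{T}. Yessirkegenov and Zhangirbayev \cite{YZ1,YZ2} obtain stability estimates more directly, from a Picone remainder, a weighted Poincar\'e inequality, and test functions $\varphi|f|^p$. For $p>2$, however, their estimates have the exponent $p$, which leads only to $\alpha=1/p<q/p$.

We also start from a Picone remainder, but from the quadratic one of Pinchover and Tintarev \cite[Lemma A.1]{PT}, whose short proof we include. The simplification comes from three further steps.
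\begin{enumerate}
\item The degenerate Poincar\'e inequality which this remainder calls for is needed only with the $L^1$-norm on the left. In this form it follows from one sign-changing test function (Lemma \ref{lem:poincare}). This gives $\alpha=1/2$ without linearization, weighted spaces, or compactness. As in \cite{T,FT}, the connectedness of $\partial\Omega$ enters through a boundary strip on which $\nabla\varphi\ne0$.
\item In the case \ref{I}, which lies outside the scheme of \cite{B}, a first order argument gives the same bound with $\alpha=1$. It uses the fact, also exploited in \cite{QS}, that the minimizers for $\lambda^*$ are not eigenfunctions. Hence the set $\{\|u\|\le R,\ G_0(u)\ge0\}$ traps a local minimizer in all cases at once.
\item Any two points of $\{G_\mu>0\}$ are joined in this set by three line segments (Lemma \ref{lem:path}).
\end{enumerate}
The arguments for positivity, for compactness, and for the interval $[\Lambda^*,\Lambda)$ are standard and follow \cite{BT}. They are written out in full.

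Section \ref{sec:aux} contains three auxiliary lemmas, and Section \ref{sec:energy} the estimates at $\lambda^*$. The theorems are proved in Sections \ref{sec:thm1} and \ref{sec:thm2}. Section \ref{sec:compl}, which is not needed for them, removes the connectedness of $\partial\Omega$ and recovers the result of \cite{BT} on the least energy at $\lambda^*$.

\section{Auxiliary results}\label{sec:aux}

Besides basic properties of Sobolev spaces, we use only the following classical facts.
\begin{enumerate}[label={\rm(F\arabic*)}]
\item\label{F:reg} Solutions of \eqref{eq:P}, as well as $\varphi$, are bounded by Moser iteration, and belong to $C^1(\overline\Omega)$ \cite{L}.
\item\label{F:smp} A nonnegative $C^1$-function with $-\Delta_pu\ge0$ in a domain is either positive or identically zero there. Moreover, $\nabla\varphi\neq0$ on $\partial\Omega$ \cite{V}.
\item\label{F:eig} Every nonnegative eigenfunction of the Dirichlet $p$-Laplacian is a multiple of $\varphi$ \cite{An}. Hence, if $E_\lambda'(w)=0$ and $w\neq0$, then $\lambda=\lambda_1$ and $w=t\varphi$ with $t>0$.
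\item\label{F:hom} The operator $-\Delta_p$ is a homeomorphism of $\W$ onto its dual \cite{DJM}.
\item\label{F:mp} Let $J\in C^1(\W,\mathbb R)$ satisfy the Palais--Smale condition, and let $c=\inf_\gamma\max_\gamma J$, where $\gamma$ runs over the paths from $u$ to $e$. If $c>\max\{J(u),J(e)\}$, then $J$ has a (mountain pass) critical point at the level $c$ \cite{AR}.
\end{enumerate}

We fix once and for all a nonnegative $\psi\in C_0^\infty(\Omega_0^+)\setminus\{0\}$. Since $a_\mu>0$ on its support, $s\mapsto G_\mu(u+s\psi)$ is nondecreasing for every $u\in\W$. Since $q<p$, we have $\I(t\psi)<0$ for small $t>0$. The letter $C$ denotes positive constants which may change from line to line.

\begin{lemma}\label{lem:PS}
Let $\lambda\neq\lambda_1$. Then every sequence $\{u_n\}$ with $(\I)'(u_n)\to0$ has a convergent subsequence.
\end{lemma}
\begin{proof}
Put $t_n=\max\{1,\|u_n\|\}$ and $w_n=u_n/t_n$. In the dual of $\W$,
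\[
-\Delta_pw_n=\lambda(w_n)_+^{p-1}+t_n^{q-p}a_\mu(w_n)_+^{q-1}+o(1).
\]
Along a subsequence, $t_n\to t\in[1,+\infty]$ and $w_n$ converges in $L^p(\Omega)$. Then the right-hand side converges, and so $w_n\to w$ in $\W$ by \ref{F:hom}. If $t=+\infty$, then $\|w\|=1$ and $E_\lambda'(w)=0$, contrary to \ref{F:eig}. Thus $u_n\to tw$.
\end{proof}

\begin{lemma}\label{lem:pos}
Let $\lambda\ge0$ and let $u$ be a critical point of $\I$.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{pos1} If $\I(u)<0$, then $G_\mu(u)>0$ and $u>0$ in a connected component of $\Omega_\mu^+$.
\item\label{pos2} Suppose that $u$ minimizes $\I$ either locally or over a set $\{v\in\W:0\le v\le\bar u\}$, where $\bar u$ is continuous and positive in $\Omega_\mu^+$. Then $u>0$ in $\Omega_\mu^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \ref{F:reg} and \ref{F:smp}, in each component of $\Omega_\mu^+$ either $u>0$ or $u\equiv0$. Testing the equation with $u$ gives $\I(u)=(\frac1p-\frac1q)G_\mu(u)$, and \ref{pos1} follows. If $u\equiv0$ in a component $O$, take a nonnegative $\xi\in C_0^\infty(O)\setminus\{0\}$. For small $t>0$, the function $u+t\xi$ is a competitor in either case of \ref{pos2}, while $\I(u+t\xi)=\I(u)+\I(t\xi)<\I(u)$. This proves \ref{pos2}.
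\end{proof}

\begin{lemma}\label{lem:path}
Let $u_0,u_1\in\W$ satisfy $G_\mu(u_i)>0$ and $\I(u_i)<0$. Then they are joined by a path on which $\I<0$.
\end{lemma}
\begin{proof}
For large $k$, we have $G_\mu(v+k\psi)=k^qG_\mu(\psi+v/k)>0$ for all $v$ in the segment $[u_0,u_1]$. Hence $G_\mu>0$ on the polygonal line $\gamma$ with vertices $u_0$, $u_0+k\psi$, $u_1+k\psi$, $u_1$. Since $\gamma$ is compact and $q<p$, we have $\I<0$ on $\tau\gamma$ for a small $\tau\in(0,1)$. Finally, $\I(tu_i)\le t^p\I(u_i)<0$ for $t\in[\tau,1]$.
\end{proof}

\section{The energy at \texorpdfstring{$\lambda^*$}{lambda*}}\label{sec:energy}

In this section, we write $E=E_{\lambda^*}$, $G=G_0$, and $I=I_{\lambda^*}^0$. Since $E(u)\ge E(u_+)$ and $G(u)=G(u_+)$, the definition of $\lambda^*$ gives
\begin{equation}\label{eq:sign}
G(u)\ge0\quad\Longrightarrow\quad E(u)\ge0 .
\end{equation}

\subsection{A weighted Poincar\'e inequality}

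Let $A=|\nabla\varphi|^{p-2}\nabla\varphi$, so that
\begin{equation}\label{eq:eig}
\intO A\cdot\nabla\xi\,dx=\lambda_1\intO\varphi^{p-1}\xi\,dx\quad\text{for all }\xi\in\W .
\end{equation}
For $z\in C^1(\overline\Omega)$, denote by $\bar z$ its mean value over $\Omega$, and set
\[
Q(z)=\intO\varphi^2|\nabla\varphi|^{p-2}|\nabla z|^2\,dx .
\]

\begin{lemma}\label{lem:poincare}
Let $p>2$, and let $\partial\Omega$ be connected if $N\ge2$. Then
\[
\intO|z-\bar z|\,dx\le C\,Q(z)^{1/2}\quad\text{for all }z\in C^1(\overline\Omega).
\]
\end{lemma}
\begin{proof}
Let $d(x)=\operatorname{dist}(x,\partial\Omega)$ for $x\in\overline\Omega$. By \ref{F:reg} and \ref{F:smp}, for small $\delta>0$ we have $|\nabla\varphi|^p-\lambda_1\varphi^p>0$ on the compact set $\{d\le2\delta\}$. There is a (connected) Lipschitz domain $U$ such that
\begin{equation}\label{eq:U}
\{\delta<d<2\delta\}\subset U\Subset\Omega
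\qquad\text{and}\qquad
\int_U|\nabla\varphi|^{2-p}\,dx<+\infty .
\end{equation}
Indeed, if $N\ge2$, take $U=\{\delta<d<2\delta\}$. For small $\delta$, this set has $C^2$ boundary and is homeomorphic to $\partial\Omega\times(\delta,2\delta)$, and $\nabla\varphi\ne0$ on $\overline U$. If $N=1$, take the interval $U=\{d>\delta\}$. It contains a maximum point $x_0$ of $\varphi$, and $A'=-\lambda_1\varphi^{p-1}$ gives $|\varphi'|^{p-1}\ge|x-x_0|/C$ in $U$. This suffices because $\frac{p-2}{p-1}<1$.

Put $g=|z-z_U|$, where $z_U$ is the mean value of $z$ over $U$. The usual Poincar\'e inequality in $U$, the Cauchy--Schwarz inequality, and \eqref{eq:U} yield
\begin{equation}\label{eq:inU}
\int_Ug\,dx\le C\int_U|\nabla z|\,dx\le C\,Q(z)^{1/2}.
\end{equation}
Now fix $\zeta\in C^1(\overline\Omega)$ such that
\[
\zeta=-\varphi\ \text{ on }\{d\le\delta\},\qquad \zeta=1\ \text{ on }\{d\ge2\delta\}.
\]
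Then $|\zeta|\le C\varphi$, and \eqref{eq:eig} with $\xi=\zeta g$ gives
\[
\intO\big(\lambda_1\varphi^{p-1}\zeta-A\cdot\nabla\zeta\big)\,g\,dx
=\intO\zeta A\cdot\nabla g\,dx
\le C\intO\varphi|\nabla\varphi|^{p-1}|\nabla z|\,dx\le C\,Q(z)^{1/2}.
\]
The factor in parentheses equals $|\nabla\varphi|^p-\lambda_1\varphi^p$ on $\{d\le\delta\}$ and $\lambda_1\varphi^{p-1}$ on $\{d\ge2\delta\}$. Thus it has a positive lower bound outside $U$, and it is bounded in $U$. Together with \eqref{eq:inU}, this gives $\intO g\,dx\le CQ(z)^{1/2}$. It remains to note that $\intO|z-\bar z|\,dx\le2\intO g\,dx$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $G(\varphi)=0$ and $p\ge2q$, and let $\partial\Omega$ be connected if $N\ge2$. Then
\begin{equation}\label{eq:key}
\|u_+\|_{p/2}^{p-2q}\,G(u)^2\le C\,E(u)\quad\text{for all }u\in\W .
\end{equation}
\end{proposition}
\begin{proof}
Here $\lambda^*=\lambda_1$ and $p>2$. Passing to $u_+$ and using density, we may assume that $0\le u\in C_0^\infty(\Omega)\setminus\{0\}$. Put $v=u/\varphi$ and $z=v^{p/2}\in C^1(\overline\Omega)$. By the convexity of $t\mapsto t^{p/2}$, all $X,Y\in\mathbb R^N$ satisfy
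\[
|X+Y|^p\ge|X|^p+\frac p2|X|^{p-2}\big(2X\cdot Y+|Y|^2\big).
\]
For $X=v\nabla\varphi$ and $Y=\varphi\nabla v$, this reads
\[
|\nabla u|^p\ge A\cdot\nabla(\varphi v^p)+\frac2p\,\varphi^2|\nabla\varphi|^{p-2}|\nabla z|^2 .
\]
Integrating and using \eqref{eq:eig}, we get $E(u)\ge\frac2pQ(z)$, which is the bound of \cite{PT}.

Let $\theta=2q/p$. Since $\theta\le1$, we have $|t^\theta-1|\le|t-1|$ for $t\ge0$. As $\intO a\varphi^q\,dx=0$, Lemma \ref{lem:poincare} gives
\[
|G(u)|=\left|\intO a\varphi^q\big(z^\theta-\bar z^{\,\theta}\big)\,dx\right|
\le C\bar z^{\,\theta-1}\intO|z-\bar z|\,dx\le C\bar z^{\,\theta-1}E(u)^{1/2}.
\]
Since $\varphi$ is bounded, $\|u\|_{p/2}^{p/2}\le C\bar z$, and \eqref{eq:key} follows.
\end{proof}

\subsection{Behavior at infinity}

\begin{proposition}\label{prop:infty}
Assume {\rm\ref{I}} or {\rm\ref{II}}. For every $\sigma>0$, we have $I(u)\ge-\sigma$ whenever $G(u)\ge0$ and $\|u\|$ is large enough.
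\end{proposition}
\begin{proof}
Otherwise, there are $u_n=t_nw_n$ with $\|w_n\|=1$, $t_n\to+\infty$, $G(w_n)\ge0$, and $I(u_n)<-\sigma$. By \eqref{eq:sign},
\[
0\le E(w_n)\le\frac pq\,t_n^{q-p}G(w_n)\to0 .
\]
Along a subsequence, $w_n\rightharpoonup w$, where $G(w)\ge0$ and $\lambda^*\|w_+\|_p^p=1$. Then \eqref{eq:sign} gives $\|w\|\ge1$, so $w_n\to w$ strongly by uniform convexity. We claim that, for large $n$,
\begin{equation}\label{eq:claim}
G(w_n)\le C\,E(w_n)^\alpha\quad\text{with some }\alpha\in(q/p,1].
\end{equation}

Under \ref{II}, this holds with $\alpha=1/2$ by Proposition \ref{prop:key}, since $w_+\ne0$.

Under \ref{I}, $w$ is not a positive multiple of $\varphi$, because $G(w)\ge0$. By \ref{F:eig}, $E'(w)\ne0$. Hence there is $h\in\W$ such that $\langle E'(\cdot),h\rangle\le-1$ in a neighborhood of $w$. Thus, for some $s_0>0$, all large $n$, and all $s\in(E(w_n),s_0)$,
\[
E(w_n+sh)\le E(w_n)-s<0 .
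\]
By \eqref{eq:sign}, $G(w_n+sh)<0$. Since $G$ is Lipschitz on bounded sets, $G(w_n)\le Cs$. Letting $s\searrow E(w_n)$, we obtain \eqref{eq:claim} with $\alpha=1$.

By homogeneity, \eqref{eq:claim} gives $G(u_n)\le Ct_n^{q-\alpha p}E(u_n)^\alpha\le o(1)(1+E(u_n))$. Therefore $I(u_n)\ge(\frac1p-o(1))E(u_n)-o(1)\ge-o(1)$, a contradiction.
\end{proof}

\section{Existence after \texorpdfstring{$\lambda^*$}{lambda*}. Proof of Theorem \ref{thm:1}}\label{sec:thm1}

We assume \ref{I} or \ref{II} and treat all small $\mu\ge0$ together. This also proves the first part of Theorem \ref{thm:2}.

\subsection{Local minimizer}\label{sec:local}

Multiplying $\psi$ by a small constant, we may assume that $I_{\lambda^*}^0(\psi)=-4\sigma$ with $\sigma>0$. For $R>\|\psi\|$, consider the weakly sequentially compact set
\[
D=\{u\in\W:\ \|u\|\le R,\ G_0(u)\ge0\},
\]
which contains $\psi$. On $\partial D$, either $G_0(u)=0$ or $\|u\|=R$. By \eqref{eq:sign} and Proposition \ref{prop:infty}, we can therefore fix $R$ so that $I_{\lambda^*}^0\ge-\sigma$ on $\partial D$. Since $D$ is bounded, there is $\varepsilon_0\in(0,\lambda_1)$ such that
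\begin{equation}\label{eq:close}
|\I-I_{\lambda^*}^0|\le\sigma\ \text{ on }D\qquad\text{if }|\lambda-\lambda^*|<\varepsilon_0\text{ and }0\le\mu<\varepsilon_0 .
\end{equation}
For these $\lambda$ and $\mu$, let $u_\lambda$ minimize $\I$ over $D$. Then
\begin{equation}\label{eq:well}
\I(u_\lambda)\le\I(\psi)\le-3\sigma<-2\sigma\le\inf_{\partial D}\I .
\end{equation}
Thus $u_\lambda$ is an interior point of $D$, and hence a local minimizer of $\I$ with negative energy. By Lemma \ref{lem:pos}, $G_\mu(u_\lambda)>0$ and $u_\lambda>0$ in $\Omega_\mu^+$. We set $\Lambda^*=\lambda^*+\varepsilon_0$ and $\widehat\mu=\varepsilon_0$.

\subsection{Mountain pass solution}\label{sec:mp}

Let $\lambda\ne\lambda_1$ and $\mu$ be as in \eqref{eq:close}, and suppose that some $e\in\W$ satisfies
\begin{equation}\label{eq:e}
G_\mu(e)>0\quad\text{and}\quad\I(e)<\I(u_\lambda).
\end{equation}
Then $e\notin D$, so every path from $u_\lambda$ to $e$ meets $\partial D$. By \eqref{eq:well} and Lemma \ref{lem:path}, the minimax level of these paths lies in $[-2\sigma,0)$. Lemma \ref{lem:PS} and \ref{F:mp} give a mountain pass critical point $v_\lambda$ with $\I(u_\lambda)<\I(v_\lambda)<0$. By Lemma \ref{lem:pos}, it is positive in a component of $\Omega_\mu^+$.

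If $\lambda\in(\lambda^*,\Lambda^*)$, the definition of $\lambda^*$ provides $\omega\ge0$ with $E_\lambda(\omega)<0\le G_0(\omega)$. Adding a small positive multiple of $\psi$ to $\omega$, we get $E_\lambda(\omega)<0<G_0(\omega)\le G_\mu(\omega)$. Then $e=t\omega$ satisfies \eqref{eq:e} for large $t$. This proves \ref{r2}.

\subsection{Boundedness of \texorpdfstring{$\Lambda$}{Lambda}}

Let $\Lambda$ be the supremum of those $\lambda$ for which \eqref{eq:P} has a nonnegative solution $u$ that is positive in $\Omega_\mu^+$. Then \ref{r3} holds, and $\Lambda\ge\Lambda^*$ by Section \ref{sec:local}. Testing the equation for such $u$ with $\psi^p/u^{p-1}$ and applying Young's inequality, as in \cite{AH}, we get
\[
\lambda\intO\psi^p\,dx\le\intO|\nabla u|^{p-2}\nabla u\cdot\nabla\Big(\frac{\psi^p}{u^{p-1}}\Big)\,dx\le\intO|\nabla\psi|^p\,dx .
\]
Hence $\Lambda<+\infty$.

\subsection{Existence up to \texorpdfstring{$\Lambda$}{Lambda}. Least energy solution}

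Let $\lambda\in[\Lambda^*,\Lambda)$. For some $\bar\lambda>\lambda$, the problem $(P_{\bar\lambda}^\mu)$ has a nonnegative solution $\bar u$ which is positive in $\Omega_\mu^+$. We use it as a supersolution. Put $T(x,s)=\min\{s_+,\bar u(x)\}$ and
\[
J(u)=\frac1p\|u\|^p-\intO\int_0^{u(x)}\big(\lambda T(x,s)^{p-1}+a_\mu(x)T(x,s)^{q-1}\big)\,ds\,dx .
\]
Since $T$ is bounded and continuous, $J$ is coercive and has a global minimizer $u_\lambda$. Testing $J'(u_\lambda)=0$ with $(u_\lambda)_-$ gives $u_\lambda\ge0$. Testing it with $\xi=(u_\lambda-\bar u)_+$ and subtracting the equation for $\bar u$ gives
\[
\intO\big(|\nabla u_\lambda|^{p-2}\nabla u_\lambda-|\nabla\bar u|^{p-2}\nabla\bar u\big)\cdot\nabla\xi\,dx
=(\lambda-\bar\lambda)\intO\bar u^{p-1}\xi\,dx\le0 ,
\]
so $\xi=0$ by strict monotonicity. Thus $0\le u_\lambda\le\bar u$, and $u_\lambda$ solves \eqref{eq:P}. Since $J=\I$ on $\{0\le v\le\bar u\}$, the function $u_\lambda$ minimizes $\I$ over this set. Hence $\I(u_\lambda)\le\I(t\psi)<0$ for small $t>0$, and $u_\lambda>0$ in $\Omega_\mu^+$ by Lemma \ref{lem:pos}.

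We now have $u_\lambda$ for every $\lambda\in(\lambda^*,\Lambda)$. For such $\lambda$, the critical set of $\I$ is compact by Lemma \ref{lem:PS}, so $\I$ attains its minimum over this set at some $w_\lambda$. As $\I(w_\lambda)\le\I(u_\lambda)<0$, Lemma \ref{lem:pos} shows that $w_\lambda$ is positive in a component of $\Omega_\mu^+$. This proves \ref{r1}. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:thm2}

It remains to find the three solutions. Here $\lambda^*=\lambda_1$. Fix $\mu\in(0,\widehat\mu)$. Since $E_{\lambda_1}(\varphi)=0$ and $G_\mu(\varphi)=\mu\intO b\varphi^q\,dx>0$, we can choose $t>0$ so large that $e=t\varphi$ satisfies
\[
\I(e)<\inf_DI_{\lambda_1}^0-\sigma
\]
for $\lambda=\lambda_1$. By continuity, this persists for $\lambda\in(\lambda_1-\epsilon,\lambda_1)$ with some $\epsilon\in(0,\varepsilon_0)$. For these $\lambda$, Section \ref{sec:local} gives the local minimizer $u_\lambda$. By \eqref{eq:close}, $e$ satisfies \eqref{eq:e}, so Section \ref{sec:mp} gives the mountain pass critical point $v_\lambda$. Since $\lambda<\lambda_1$, the functional $\I$ is coercive and has a global minimizer $w_\lambda$, which is positive in $\Omega_\mu^+$ by Lemma \ref{lem:pos}. The three solutions are distinct, because
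\[
\I(w_\lambda)\le\I(e)<\I(u_\lambda)<\I(v_\lambda)<0 .
\]
This proves the theorem. \qed

\section{Complements}\label{sec:compl}

\subsection{Disconnected boundary}

Bobkov and Kolonitskii \cite{BK} observed that the connectedness of $\partial\Omega$ can be dropped from the improved Poincar\'e inequality, and hence from its applications, by the estimates of \cite{DS,BL}. Above, connectedness was used only to obtain \eqref{eq:U}. By the next lemma, \eqref{eq:U} always holds with $U=\{d>\delta\}$, which is a $C^2$ domain for small $\delta$. Hence \emph{all the preceding results hold without the connectedness of $\partial\Omega$}. The lemma is a special case of the estimates of Damascelli and Sciunzi \cite{DS}; see also \cite{Lou}. For this particular exponent, the classical difference quotient argument is enough.

\begin{lemma}
If $p>2$, then $|\nabla\varphi|^{2-p}\in L^1_{\rm loc}(\Omega)$.
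\end{lemma}
\begin{proof}
Fix a nonnegative $\eta\in C_0^\infty(\Omega)$ and a coordinate vector $e_i$. For small $h>0$, put $D_hf=(f(\cdot+he_i)-f)/h$ and $m_h=(|\nabla\varphi|+|\nabla\varphi(\cdot+he_i)|)^{p-2}$. The Jacobian matrix of $X\mapsto|X|^{p-2}X$ is symmetric, with eigenvalues in $[0,(p-1)|X|^{p-2}]$. Therefore
\[
|D_hA|^2\le(p-1)\,m_h\,D_hA\cdot\nabla D_h\varphi .
\]
We test $-\operatorname{div}D_hA=\lambda_1D_h(\varphi^{p-1})$ with $\eta^2D_h\varphi$. Since $D_h\varphi$, $D_h(\varphi^{p-1})$, and $m_h$ are uniformly bounded,
\[
S_h:=\intO\eta^2D_hA\cdot\nabla D_h\varphi\,dx\le C+C\intO\eta|D_hA|\,dx\le C+CS_h^{1/2}.
\]
Thus $S_h\le C$. It follows that $A\in W^{1,2}_{\rm loc}(\Omega)$ and that $\intO\eta^2|D_hA|^2(m_h+s)^{-1}\,dx\le C$ uniformly in $s>0$. Letting $h\to0$ for each $i$ and using $\operatorname{div}A=-\lambda_1\varphi^{p-1}$, we obtain
\[
\intO\frac{\eta^2\varphi^{2p-2}}{(2|\nabla\varphi|)^{p-2}+s}\,dx\le C .
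\]
The lemma follows as $s\to0$.
\end{proof}

\subsection{The least energy at \texorpdfstring{$\lambda^*$}{lambda*}}

The proof in \cite{BT} starts from a description of the least level on the Nehari manifold \cite[Theorem 1.11]{BT}. Here it is a by-product. In the notation of Section \ref{sec:energy}, this level is
\[
M(\lambda^*)=\inf_{\mathcal N}I,\qquad \mathcal N=\{u\in\W\setminus\{0\}:\ u\ge0,\ E(u)=G(u)\}.
\]
The restriction $u\ge0$ loses nothing, since the functionals defining it in \cite{BT} are invariant under $u\mapsto|u|$.

\begin{proposition}
If $G(\varphi)<0$, or if $G(\varphi)=0$ and $p>2q$, then $M(\lambda^*)$ is negative and attained. If $G(\varphi)=0$ and $p=2q$, then $M(\lambda^*)\in(-\infty,0)$. In all other cases, $M(\lambda^*)=-\infty$.
\end{proposition}
\begin{proof}
On $\mathcal N$ we have $I=-\frac{p-q}{pq}G$. In the first two cases, let $m=\inf_{\{G\ge0\}}I<0$, so that $m\le M(\lambda^*)$. By Proposition \ref{prop:infty}, minimizing sequences for $m$ are bounded, so $m$ is attained at some $u$. By \eqref{eq:sign}, $G(u)>0$. Hence $u$ is a critical point of $I$, so $u\in\mathcal N$ and $M(\lambda^*)=m$.

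Now let $G(\varphi)\ge0$, so that $\lambda^*=\lambda_1$. As in \cite{BT}, we perturb $\varphi$ and put $u_s=\varphi+s\psi$ for $s\in(0,1)$. By convexity, $G(u_s)\ge G(\varphi)+s/C$. Moreover, $0<E(u_s)\le Cs^{\min\{p,2\}}$, because $u_s\notin\mathbb R\varphi$, $E(\varphi)=0$, $E'(\varphi)=0$, and $E'$ is locally H\"older continuous with exponent $\min\{p-1,1\}$. The ray through $u_s$ meets $\mathcal N$ at the level
\[
-\frac{p-q}{pq}\left(\frac{G(u_s)^p}{E(u_s)^q}\right)^{1/(p-q)}<0 .
\]
If $G(\varphi)>0$ or $p<2q$, this level tends to $-\infty$ as $s\to0$. If $G(\varphi)=0$ and $p=2q$, then \eqref{eq:key} gives $G^2\le CG$ on $\mathcal N$, and hence $M(\lambda^*)>-\infty$.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{AH} Allegretto, W., \& Huang, Y. (1998). A Picone's identity for the $p$-Laplacian and applications. Nonlinear Analysis, 32(7), 819--830.

\bibitem{AR} Ambrosetti, A., \& Rabinowitz, P. H. (1973). Dual variational methods in critical point theory and applications. Journal of Functional Analysis, 14, 349--381.

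\bibitem{An} Anane, A. (1987). Simplicit\'e et isolation de la premi\`ere valeur propre du $p$-laplacien avec poids. Comptes Rendus de l'Acad\'emie des Sciences, S\'erie I, 305(16), 725--728.

\bibitem{B} Bobkov, V. (2026). On the generalized Fredholm alternative for the $p$-Laplacian with resonant subhomogeneous terms. arXiv:2609.25768.

\bibitem{BK} Bobkov, V., \& Kolonitskii, S. (2023). Improved Friedrichs inequality for a subhomogeneous embedding. Journal of Mathematical Analysis and Applications, 527(1), 127383.

\bibitem{BT} Bobkov, V., \& Tanaka, M. (2023). On subhomogeneous indefinite $p$-Laplace equations in the supercritical spectral interval. Calculus of Variations and Partial Differential Equations, 62. Numbering as in arXiv:2110.11849 (October 2021).

\bibitem{BL} Brasco, L., \& Lindgren, E. (2023). Uniqueness of extremals for some sharp Poincar\'e--Sobolev constants. Transactions of the American Mathematical Society, 376, 3541--3584.

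\bibitem{DS} Damascelli, L., \& Sciunzi, B. (2004). Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations. Journal of Differential Equations, 206(2), 483--515.

\bibitem{DJM} Dinca, G., Jebelean, P., \& Mawhin, J. (2001). Variational and topological methods for Dirichlet problems with $p$-Laplacian. Portugaliae Mathematica, 58(3), 339--378.

\bibitem{FT} Fleckinger-Pell\'e, J., \& Tak\'a\v{c}, P. (2002). An improved Poincar\'e inequality and the $p$-Laplacian at resonance for $p>2$. Advances in Differential Equations, 7(8), 951--971.

\bibitem{IS} Il'yasov, Y., \& Silva, K. (2018). On branches of positive solutions for $p$-Laplacian problems at the extreme value of the Nehari manifold method. Proceedings of the American Mathematical Society, 146(7), 2925--2935.

\bibitem{L} Lieberman, G. M. (1988). Boundary regularity for solutions of degenerate elliptic equations. Nonlinear Analysis, 12(11), 1203--1219.

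\bibitem{Lou} Lou, H. (2008). On singular sets of local solutions to $p$-Laplace equations. Chinese Annals of Mathematics, Series B, 29(5), 521--530.

\bibitem{PT} Pinchover, Y., \& Tintarev, K. (2007). Ground state alternative for $p$-Laplacian with potential term. Calculus of Variations and Partial Differential Equations, 28, 179--201. Numbering as in arXiv:math/0511039.

\bibitem{QS} Ramos Quoirin, H., \& Silva, K. (2021). Local minimizers for a class of functionals over the Nehari set. arXiv:2107.00777.

\bibitem{T} Tak\'a\v{c}, P. (2002). On the Fredholm alternative for the $p$-Laplacian at the first eigenvalue. Indiana University Mathematics Journal, 51(1), 187--237.

\bibitem{V} V\'azquez, J. L. (1984). A strong maximum principle for some quasilinear elliptic equations. Applied Mathematics and Optimization, 12, 191--202.

\bibitem{YZ1} Yessirkegenov, N., \& Zhangirbayev, A. (2026). Stability of the $L^p$-Poincar\'e inequality for the Lebesgue measure and Gaussian probability measure with explicit geometric dependence and applications to spectral gaps. arXiv:2602.05968.

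\bibitem{YZ2} Yessirkegenov, N., \& Zhangirbayev, A. (2026). Explicit sharp gradient stability of the $L^p$-Poincar\'e inequality and fundamental gaps for the Dirichlet $p$-Laplacian operator. arXiv:2610.27281.

\end{thebibliography}
\end{document}
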